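\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\newcommand{\T}[1]{\tau_R(#1)}
\newcommand{\End}[1]{\operatorname{End}_R(#1)}
\newcommand{\Z}[1]{\operatorname{Z}(#1)}
\newcommand{\Ann}[1]{\operatorname{Ann}_R(#1)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[A short proof of Lindo's theorem]{A Short Proof of Lindo's Theorem on\\ Trace Ideals and Centers of Endomorphism Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


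\begin{abstract}
Lindo showed that, for suitable finitely generated modules $M$ over a commutative Noetherian ring, the endomorphism ring of the trace ideal of $M$ is the center of $\End{M}$, or of $\End{M^*}$. All of these isomorphisms are derived here from two one-line identities in the ring $\End{M^*}$. The argument starts from the definitions and applies to arbitrary modules over arbitrary commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$ and an $R$-module $M$, and put $M^*=\operatorname{Hom}_R(M,R)$. The values $\alpha(m)$, for $\alpha\in M^*$ and $m\in M$, generate the trace ideal $\T{M}$. This note concerns the way that ideal determines the centers $\Z{\End{M}}$ and $\Z{\End{M^*}}$.

The classical case is $\T{M}=R$, where the only central endomorphisms of $M$ are the scalars; see Auslander and Goldman \cite[Theorem A.2]{AG}. Lindo extended this to the theorem below, for $R$ Noetherian and $M$ finitely generated, and with $\T{M}$ of positive grade in part (ii); see \cite[Theorems 3.9 and 3.21, Corollary 3.23]{Lindo}. An ideal of positive grade contains a nonzerodivisor and so has zero annihilator. Thus the following statement contains hers.

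\begin{Theorem}
The following hold for every commutative ring $R$ and $R$-module $M$.
\begin{enumerate}[label=(\roman*)]
\item When $M$ is faithful and reflexive, the $R$-algebras $\End{\T{M}}$ and $\Z{\End{M}}$ are canonically isomorphic.
\item When $\Ann{\T{M}}=0$, the three $R$-algebras
\[
\End{\T{M}},\qquad \End{\T{M^*}},\qquad \Z{\End{M^*}}
\]
are canonically isomorphic.
\end{enumerate}
\end{Theorem}

We know of two earlier proofs. Lindo builds maps into the centers by Hom-tensor adjointness and inverts them using a theorem of Suzuki \cite{Suzuki} on double centralizers. For (ii) she passes to the total ring of quotients, and she treats $\T{M^*}$ by a further argument. Lyle \cite[Theorems 3.3 and 3.5]{Lyle} recovers (i), over Noetherian local rings, from a much more general result on trace submodules. He uses the Auslander--Buchsbaum formula to show that $M$ is a generator at each associated prime. This controls the kernel of $M^*\otimes_{\End{M}}M\to R$, and adjointness over $\End{M}$ completes the proof.

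The proof given here takes place inside $\End{M^*}$. For $I$ equal to either trace ideal, an endomorphism $h$ of $I$ is matched with the central endomorphism $f$ of $M^*$ for which
\[
t\,f=h(t)\id\qquad\text{for all } t\in I.
\]
Existence takes one identity in each direction, and the rest is cancellation. No tensor products, fractions, localizations or associated primes are involved, and no outside result is invoked.

The maps themselves are not new. The one from $h$ to $f$ is Lindo's, as is the idea of deducing (i) by dualizing \cite[Remark 3.22]{Lindo}. Its inverse is given by Suzuki's formula, as presented in \cite[Remark 3.6 and Theorem 3.7]{Lindo}. Testing a central endomorphism against maps that factor through $R$ is a classical device, which also underlies Suzuki's argument, and the rule $t\,h(u)=h(t)\,u$ is familiar from the theory of fractional ideals. For the related fact that the trace ideal of a module over a birational extension is an ideal of that extension, see \cite[Lemma 2.4]{EG}. Our contribution is to see that the displayed relation alone accounts for well-definedness, centrality and bijectivity, for both trace ideals at once.

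Section \ref{traces} records what is needed about trace ideals. The theorem is proved in Section \ref{centers}; see Corollaries \ref{dual} and \ref{reflexive}. That section ends with remarks, not needed for the proof, that recover Lindo's description of these rings by fractions and her variant for reduced rings.

\section{Trace Ideals}\label{traces}

From now on $R$ is any commutative ring, and modules need not be finitely generated.

\begin{definition}
The \emph{trace ideal} of an $R$-module $M$ is
\[
\T{M}=\sum_{\alpha\in M^*}\alpha(M);
\]
it depends only on the isomorphism class of $M$. The \emph{evaluation map} $\varepsilon\colon M\to M^{**}$ is given by $\varepsilon(m)(\alpha)=\alpha(m)$, and $M$ is \emph{reflexive} if $\varepsilon$ is bijective.
\end{definition}

The ideals $\T{M}$ and $\T{M^*}$ can be handled together because they share the following elementary properties; compare \cite[Proposition 2.8]{Lindo}.

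\begin{lemma}\label{basic}
Let $I$ be either $\T{M}$ or $\T{M^*}$. Then:
\begin{enumerate}[label=(\roman*)]
\item\label{contains} $\alpha(M)\subseteq I$ for every $\alpha\in M^*$;
\item\label{generated} $I=\sum_{\varphi\in\Phi}\varphi(M^*)$ for some subset $\Phi\subseteq M^{**}$;
\item\label{ann} $\Ann{I}=\Ann{M^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{generated}, take $\Phi=\varepsilon(M)$ for $\T{M}$ and $\Phi=M^{**}$ for $\T{M^*}$. This also shows that $\T{M}\subseteq\T{M^*}$, whence \ref{contains}. An element that kills $I$ kills $M^*$ by \ref{contains}, and one that kills $M^*$ kills $I$ by \ref{generated}.
\end{proof}

\section{Centers of Endomorphism Rings}\label{centers}

Let $I$ be either $\T{M}$ or $\T{M^*}$. By Lemma \ref{basic}\ref{contains}, every $\alpha\in M^*$ can be followed by an endomorphism of $I$. This gives a homomorphism of $R$-algebras
\[
\rho_I\colon\End{I}\lra\End{M^*},\qquad \rho_I(h)(\alpha)=h\circ\alpha .
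\]

\begin{theorem}\label{main}
If $M^*$ is faithful, then $\rho_I$ is an isomorphism from $\End{I}$ onto $\Z{\End{M^*}}$.
\end{theorem}

\begin{proof}
Write $\rho=\rho_I$ and $E=\End{M^*}$. There are two cancellation rules:
\begin{enumerate}[label=(\alph*)]
\item\label{ca} if $u\in I$ and $u\id=0$ in $E$, then $u=0$;
\item\label{cb} if $e\in E$ and $te=0$ for all $t\in I$, then $e=0$.
\end{enumerate}
The first holds because $M^*$ is faithful. In the second, every value $e(\alpha)(m)$ lies in $\Ann{I}$, which is zero by Lemma \ref{basic}\ref{ann}.

\emph{The map $\rho$ is injective, with central image.} Let $h\in\End{I}$ and $t\in I$. For $\alpha\in M^*$ and $m\in M$ we have $t\,h(\alpha(m))=h(t\,\alpha(m))=h(t)\,\alpha(m)$, that is,
\begin{equation}\label{first}
t\,\rho(h)=h(t)\id .
\end{equation}
So $\rho(h)=0$ forces $h=0$, by \ref{ca}. Also, $t\rho(h)$ is a scalar, so $t\bigl(\rho(h)g-g\rho(h)\bigr)=0$ for every $g\in E$. By \ref{cb}, $\rho(h)$ is central.

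\emph{Every central $f\in E$ is in the image.} Take $\Phi$ as in Lemma \ref{basic}\ref{generated}, and let $\varphi\in\Phi$ and $\alpha,\beta\in M^*$. The map $f$ commutes with the endomorphism $\gamma\mapsto\varphi(\gamma)\alpha$ of $M^*$. Evaluating both composites at $\beta$ gives $\varphi(\beta)f(\alpha)=\varphi(f(\beta))\,\alpha$. As $\alpha$ is arbitrary,
\begin{equation}\label{second}
\varphi(\beta)\,f=\varphi(f(\beta))\id .
\end{equation}
Each $t\in I$ is a sum of elements $\varphi(\beta)$, and each $\varphi(f(\beta))$ lies in $I$. Hence $tf=h(t)\id$ for some $h(t)\in I$. By \ref{ca} the element $h(t)$ is unique, and therefore $h\colon I\to I$ is $R$-linear. Now \eqref{first} gives $t\bigl(f-\rho(h)\bigr)=0$ for all $t\in I$, so $f=\rho(h)$ by \ref{cb}.
\end{proof}

Parts (ii) and (i) of the theorem in the introduction follow, in that order.

\begin{corollary}\label{dual}
If $\Ann{\T{M}}=0$, then there are isomorphisms of $R$-algebras
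\[
\End{\T{M^*}}\lra\End{\T{M}}\lra\Z{\End{M^*}},
\]
where the first is restriction and the second is $\rho_{\T{M}}$.
\end{corollary}

\begin{proof}
The module $M^*$ is faithful by Lemma \ref{basic}\ref{ann}, so Theorem \ref{main} applies to both ideals. The isomorphism $\rho_{\T{M}}^{-1}\,\rho_{\T{M^*}}$ sends $h'$ to a map $h$ with $h\circ\alpha=h'\circ\alpha$ for all $\alpha\in M^*$. Thus $h$ is the restriction of $h'$ to $\T{M}$.
\end{proof}

\begin{corollary}\label{reflexive}
If $M$ is faithful and reflexive, then there is an isomorphism of $R$-algebras
\[
\sigma\colon\End{\T{M}}\lra\Z{\End{M}},
\]
determined by $\alpha\circ\sigma(h)=h\circ\alpha$ for all $\alpha\in M^*$.
\end{corollary}

\begin{proof}
The dual of $M^*$ is $M^{**}\cong M$, which is faithful. Apply Theorem \ref{main} with $M^*$ in place of $M$ and with $I=\T{M^{**}}=\T{M}$, and put $\sigma(h)=\varepsilon^{-1}\rho_I(h)\,\varepsilon$. Then $\varepsilon(\sigma(h)(m))=h\circ\varepsilon(m)$ for all $m\in M$. Evaluated at each $\alpha\in M^*$, this is the stated formula; it determines $\sigma(h)$ because $\varepsilon$ is injective.
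\end{proof}

The formulas show that $\sigma$ and $\rho_{\T{M}}$ are the maps called $\sigma$ and $\rho$ in \cite[Section 3]{Lindo}.

\begin{remark}
Suppose $\T{M}$ contains a nonzerodivisor $s$. Given $h\in\End{I}$, form the fraction $q=h(s)/s$ in the total ring of quotients $Q(R)$. Since $s\,h(t)=h(s)\,t$, the map $h$ is multiplication by $q$. Since $M^*$ is torsionfree, \eqref{first} with $t=s$ shows that $\rho_I(h)$ is multiplication by $q$ as well. So the isomorphisms of Corollary \ref{dual} identify all three rings with the same subring
\[
\{q\in Q(R) : q\,\T{M}\subseteq\T{M}\}
\]
of $Q(R)$. In the setting of Corollary \ref{reflexive}, $\sigma(h)$ is likewise multiplication by $q$. There such an $s$ exists whenever $R$ is Noetherian: Lemma \ref{basic}\ref{ann}, applied to $M^*$, gives $\Ann{\T{M}}=\Ann{M^{**}}=0$, so $\T{M}$ lies in no associated prime of $R$, and prime avoidance applies. This recovers \cite[Corollaries 3.17 and 3.24]{Lindo}.
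\end{remark}

\begin{remark}
Faithfulness enters the proof of Theorem \ref{main} only through rules \ref{ca} and \ref{cb}. By Lemma \ref{basic}, the elements $u$ and $e(\alpha)(m)$ occurring there lie in $I\cap\Ann{I}$. So it is enough to assume $I\cap\Ann{I}=0$. This ideal has square zero, hence vanishes when $R$ is reduced. Over a reduced ring, then, the conclusion of Corollary \ref{dual} holds for every module, and that of Corollary \ref{reflexive} for every reflexive module. For finitely generated modules over Noetherian rings, the latter statement is \cite[Corollary 3.11]{Lindo}.
\end{remark}

Some hypothesis is needed in Theorem \ref{main}.

\begin{example}
Let $k$ be a field, $R=k[x,y]/(x,y)^2$ and $M=k$. Both $\T{M}=(x,y)$ and $M^*$ are isomorphic to $k^2$. Hence $\End{\T{M}}$ is the ring of $2\times2$ matrices over $k$, whereas $\Z{\End{M^*}}\cong k$.
\end{example}

\end{document}
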